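\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Yh}{\hat Y}

\begin{document}

\title{The Exact Convergence Rate of Boundary Crossing Probabilities for Arbitrary Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the error made when the probability that a diffusion stays between two boundaries is computed from a discrete scheme with $n$ steps. The boundaries must keep away from the starting point for an initial period, and are otherwise arbitrary functions. For the Brownian motion and a random walk with any step distribution of finite variance, we determine the worst error up to absolute constants. Under a third moment condition it is of order $n^{-1/2}$ for symmetric steps, as in Nagaev's theorem for Lipschitz boundaries, and of order $n^{-1/2}\log n$ whenever the third moment is non-zero. The upper bound is proved for one-dimensional diffusions with smooth coefficients, and covers Euler schemes, lattice chains and non-Markov approximations.
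\end{abstract}

\section{Introduction}

The probability that a diffusion stays between two curves is needed for pricing barrier options and for calibrating sequential tests, and is rarely available in closed form. To compute it one changes the problem, replacing either the curves by simpler ones or the diffusion by a discrete process. In sequential analysis the second replacement is also made in the opposite direction. In every case one wants to know how large the resulting error can be.

Errors of the first kind were bounded in \cite{BN} for the Brownian motion, and by Downes and Borovkov \cite{DB} for diffusions: if a Lipschitz boundary is moved by at most $\ep$, the probability changes by $O(\ep)$. The basic result on errors of the second kind is due to Nagaev \cite{Nag}, see also \cite{Sak}. For a random walk with $n$ standardised steps distributed as $\xi$, and boundaries with Lipschitz constant $K$, the error of the Brownian approximation is at most $C(K+1)\E|\xi|^3/\sqrt n$. This theorem underlies the error analysis of the Markov chain method in \cite{FW}; later developments are described in \cite{LB}. For smooth boundaries, the Euler scheme is treated in \cite{Gob} and correction terms for random walks in \cite{Kee}.

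These results depend on the regularity of the boundary. Without it, the standard tool is strong approximation, which leads to the rate $n^{-1/8}$ under a third moment condition \cite{Bor} and to $n^{-1/2}\log n$ under an exponential one \cite{KMT}. The central limit theorems for rectangles in \cite{CCKK} give at best $n^{-1/4}$. As far as we know, the true rate for arbitrary boundaries has not been found even for the simple random walk.

In this paper we find it for every step distribution with $\E\xi=0$ and $\E\xi^2=1$. The worst error over all boundaries that initially keep a fixed distance from the starting point lies between two absolute constant multiples of $\min\{1,L_n\}$, where
\begin{equation}\label{eq:Ln}
L_n:=\frac1{\sqrt n}\left(\E\,\xi^2\min\{|\xi|,\sqrt n\}+\int_1^{\sqrt n}\bigl|\E\,\xi^3\ind_{\{|\xi|\le r\}}\bigr|\,\frac{dr}{r}\right).
\end{equation}
Thus for symmetric steps the bound $C\E|\xi|^3/\sqrt n$ needs no regularity at all. For steps with $\E\xi^3\ne0$ it fails, by exactly one logarithm. The upper bound extends to diffusions. In particular, binomial and trinomial trees compute boundary crossing probabilities with error $O(n^{-1/2})$, however rough the boundaries are.

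The upper bound uses Lindeberg's replacement method together with an inequality that bounds the error in terms of itself, a device familiar from \cite{Bol}. As in \cite{Kee}, one must control the time spent near the boundary. The new point is to weight this time by the probability of surviving in a widened strip, after which it can be estimated with no information on the shape of the boundary. The lower bound uses a Cantor-like boundary, analysed by a contraction argument in a metric of Zolotarev type (cf.\ \cite{NR}). For two-sided bounds by truncated moments in the ordinary central limit theorem, see \cite{Hall}.

Section~\ref{sec:setup} describes the processes and boundaries. Section~\ref{sec:upper} removes the Lipschitz condition from the perturbation bound of \cite{DB}, for the diffusions considered here, and then proves the upper bound for discrete schemes. The matching lower bound is in Section~\ref{sec:lower}, and Section~\ref{sec:examples} contains examples.

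\section{Setup and Notation}\label{sec:setup}

Let $W$ be a Brownian motion and
\[
dX_t=\nu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0,
\]
where $\nu$ and $\sigma$ are bounded together with all their derivatives and $\inf\sigma>0$. We write $X^x$ for the solution started at $x$, $T_s$ for the semigroup and $\cA$ for the generator. Unless indicated otherwise, $c$ and $C$ are positive constants that depend only on $\nu$ and $\sigma$. For $0<R\le1$ put
\[
\|f\|_R:=\max_{0\le j\le4}R^j\sup|f^{(j)}|.
\]
We use four standard facts, in which $0<s\le2$.
\begin{itemize}
\item[{[D1]}] There is a $c_0\ge1$ such that $(x'-x)/c_0\le X^{x'}_s-X^x_s\le c_0(x'-x)$ for $x<x'$.
\item[{[D2]}] $\Pr(\sup_{u\le s}|X^x_u-x|\ge R)\le Cs^2/R^4$ for all $R>0$. For every $K$ and either sign, $\Pr(\pm(X^x_s-x)\ge K\sqrt s)\ge c(K)>0$.
\item[{[D3]}] $\|T_sf\|_R\le C\|f\|_R$ and $|T_sf-f-s\cA f|\le Cs^2R^{-4}\|f\|_R$.
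\item[{[D4]}] If $\partial_tu+\cA u=0$ in $[t,t+R^2)\times(x-R,x+R)$ and $R\le1$, then $|\partial_x^ju(t,x)|\le CR^{-j}\sup|u|$ for $j\le4$, the supremum being over that rectangle.
\end{itemize}
To obtain the first three, apply the bi-Lipschitz map $x\mapsto\int_0^xdu/\sigma(u)$. It turns $X$ into a Brownian motion with a smooth bounded drift $\mu$. The flow of that process has derivative $\exp\int\mu'$, and its higher derivatives are bounded by non-random constants. The last part of [D3] is It\^o's formula applied twice. Property [D4] is the interior Schauder estimate \cite{Kry} after rescaling.

A \emph{boundary} is any function from $[0,1]$ to $[-\infty,\infty]$. For $0<a\le1$, let $\cG_a$ be the class of pairs $(g_-,g_+)$ of boundaries such that
\[
g_-(t)\le x_0-a,\qquad g_+(t)\ge x_0+a\qquad\text{for }0\le t\le a^2 .
\]
Set
\[
P(g_-,g_+):=\Pr\bigl(g_-(t)\le X_t\le g_+(t),\ t\in[0,1]\bigr).
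\]
The event is given by a closed set of paths, so no measurability of $g_\pm$ is needed.

Let $h=1/n$. A \emph{scheme} is a sequence $(Y_{kh})_{k\ge0}$ with $Y_0=x_0$, adapted to a filtration $(\cF_{kh})$. It is extended to continuous time by $Y_t:=Y_{h\lfloor t/h\rfloor}$. We define $P_n(g_-,g_+)$ like $P(g_-,g_+)$, with $Y$ in place of $X$. The symbols $\Pr_t$ and $\E_t$ refer to regular conditional distributions given $\cF_t$.

The numbers $2^j\sqrt h$, $j=0,1,\dots$, are called \emph{scales}, and sums over $R$ always run over scales. The accuracy of a scheme is described by non-random numbers $\ell(R)\ge0$ such that, almost surely, for all $k$, all scales $R\le1$ and all $f\in C^4_b$,
\begin{equation}\label{eq:cons}
\bigl|\E_{kh}f(Y_{(k+1)h})-T_hf(Y_{kh})\bigr|\le hR^{-3}\ell(R)\,\|f\|_R .
\end{equation}

Finally, $\xi,\xi_1,\xi_2,\dots$ are independent and identically distributed with mean zero and variance one. For $r\ge1$ put
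\begin{gather*}
\kappa(r):=\E\,\xi^3\ind_{\{|\xi|\le r\}},\qquad
\lambda(r):=\E\min\{r\xi^2,\xi^4/r\}+|\kappa(r)|,\\
\beta_n:=\E\,\xi^2\min\{|\xi|,\sqrt n\}.
\end{gather*}
Since $\min\{\xi^2,\xi^4\}\ge\xi^2-1/4$ and $\min\{r,\xi^2/r\}\le|\xi|$, we have
\begin{equation}\label{eq:lam}
\beta_n\ge\frac34,\qquad \frac{3}{4r}\le\lambda(r)\le2\beta_n\quad(1\le r\le\sqrt n).
\end{equation}
The standard normal distribution function is denoted by $\Phi$.

\section{Approximation Rates for Arbitrary Boundaries}\label{sec:upper}

We begin with the effect of moving the boundaries. For Gaussian processes, bounds of this type go back to work on the density of the supremum \cite{Tsi}.

\begin{thm}\label{th:lip}
If $(g_-,g_+)\in\cG_a$ and $z\ge0$, then
\[
P(g_--z,g_++z)-P(g_-,g_+)\le Cz/a .
\]
\end{thm}

\begin{proof}
The difference is at most the sum of the two one-sided differences, so we may assume that $g_-\equiv-\infty$ and $g_+>-\infty$. The graph of $g_+$ has a countable dense subset and $X$ is continuous. By monotone convergence we may therefore also assume that $g_+$ is finite at only finitely many times.

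The function $u(t,x):=\Pr(X_s\le g_+(s),\ s\in[t,1]\mid X_t=x)$ then solves the backward equation in $[0,a^2)\times(-\infty,x_0+a)$. By [D4], $|\partial_xu(0,x)|\le C/a$ for $x\le x_0$. By [D1], $X^{x_0-c_0z}\le X^{x_0}-z$. Hence
\[
P(-\infty,g_++z)\le u(0,x_0-c_0z)\le u(0,x_0)+Cz/a.\qedhere
\]
\end{proof}

The next theorem is the main result of this section.

\begin{thm}\label{th:upper}
Let the scheme $Y$ satisfy \eqref{eq:cons}, and put $L:=\sqrt h+\sum_{R\le1}\ell(R)$. Then for all $a\in(0,1]$ and $(g_-,g_+)\in\cG_a$,
\[
\bigl|P_n(g_-,g_+)-P(g_-,g_+)\bigr|\le CL/a .
\]
\end{thm}

\begin{rem}
(i) Some condition near $t=0$ is necessary. For $a=\sqrt h/2$ the error can be of order one, because $Y$ does not move before time $h$.

(ii) Making $g_\pm=\pm\infty$ after a time $t$ does not take us out of $\cG_a$. The theorem therefore also bounds the Kolmogorov distance between the first exit times of $X$ and $Y$ on $[0,1]$.
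\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We compare both probabilities with a third quantity, called $F(0)$ below. Put $\omega(t,s):=\sup_{0\le u\le s}|Y_{t+u}-Y_t|$. The comparison uses only the properties of $Y$ listed in the following lemma. The process $X$, observed in continuous time, has the same properties by [D2] and the Markov property.

\begin{lem}\label{lem:local}
Let $t$ be a multiple of $h$. If $s\le2$ is a multiple of $h$ and $R\le1$ is a scale, then
\begin{align}
|\E_tf(Y_{t+s})-T_sf(Y_t)|&\le CsR^{-3}\ell(R)\|f\|_R,\label{eq:weak}\\
\Pr_t(\omega(t,s)>R)&\le CsR^{-3}\bigl(\ell(R)+s/R\bigr).\label{eq:tail}
\end{align}
Moreover, for every $K_1\ge1$ there are $c_1>0$ and $K_2\ge K_1$, depending only on $K_1,\nu,\sigma$, with the following property. If $r$ is a scale with $K_2L\le r\le1/K_2$, then for every real $s\in[r^2,2r^2]$ and either sign,
\begin{equation}\label{eq:exit}
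\Pr_t\bigl(\pm(Y_{t+s}-Y_t)\ge2K_1r,\ \omega(t,2r^2)\le K_2r\bigr)\ge c_1 .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq:weak}, apply \eqref{eq:cons} to the functions $T_{jh}f$, $0\le j<s/h$, use [D3], and sum.

Next take $0\le f\le1$ with $\|f\|_R\le C$, equal to $0$ within distance $R/4$ of $Y_t$ and to $1$ at distance at least $R/2$. By \eqref{eq:weak} and [D2], $\Pr_t(|Y_{t+u}-Y_t|\ge R/2)$ is bounded by the right-hand side of \eqref{eq:tail}, for all $t$ and all $u\le s$. If $\omega(t,s)>R$, let $\tau$ be the first time after $t$ with $|Y_\tau-Y_t|>R$. One of $|Y_{t+s}-Y_t|$ and $|Y_{t+s}-Y_\tau|$ is at least $R/2$. Conditioning at $\tau$ gives \eqref{eq:tail}.

In \eqref{eq:exit} we may round $s$ down to a multiple of $h$. Applying \eqref{eq:weak} to a smooth step function of width $r$, and using [D2], we see that the first event has probability at least $2c_1-CL/r$, for some $c_1=c_1(K_1)>0$. If $K_2$ is a power of two, the second event fails with probability at most $C(L/r+K_2^{-4})$. It remains to take $K_2$ large.
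\end{proof}

\emph{The comparison functions.} Let $K\ge2$ be a power of two and let $\ep$ be a scale, with
\begin{equation}\label{eq:eps}
\ep\ge L,\qquad 4K\ep\le a .
\end{equation}
Both will be chosen at the end. Put $t_b:=b\ep^2$ and $\Yh_b:=Y_{t_b}$, and let $N$ be the least integer with $t_N>1$. Set $g_\pm(t):=\pm\infty$ for $t>1$, and
\[
\rho(t,x):=\max\{x-g_+(t),\,g_-(t)-x\},\qquad \rho_b(x):=\sup_{t_b\le t<t_{b+1}}\rho(t,x).
\]
These functions are $1$-Lipschitz in $x$ unless they are infinite. Let $I_b^y$ be the indicator of the event that $\rho(t,Y_t)\le y$ for all $t<t_b$. Then $P_n(g_-,g_+)=\E I_N^0$.

Let $g_{+,b}$ be the infimum of $g_+$ and $g_{-,b}$ the supremum of $g_-$ over $[t_b,t_{b+1})$. Fix a smooth non-increasing function $\chi$ equal to $1$ on $[-\infty,0]$ and to $0$ on $[1,\infty]$, and put
\[
\chi_b^z(x):=\chi\Bigl(\frac{x-g_{+,b}-z}{\ep}\Bigr)\chi\Bigl(\frac{g_{-,b}-x-z}{\ep}\Bigr).
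\]
This function is $1$ where $\rho_b\le z$ and $0$ where $\rho_b\ge z+\ep$, and $\|\chi_b^z\|_\ep\le C$. Define
\[
u^z(t,x):=\E\Bigl[\prod_{i:\,t_i\ge t}\chi_i^z(X_{t_i})\Bigm|X_t=x\Bigr],\qquad V_b^z:=u^z(t_b,\cdot),\qquad F(z):=V_0^z(x_0).
\]
All three increase with $z$. We have $V_b^z=\chi_b^z\,T_{\ep^2}V_{b+1}^z$, and $V_b^z=1$ for $b\ge N$.

The number $F(z)$ lies between the probabilities that $\max_b\rho_b(X_{t_b})$ is at most $z$ and at most $z+\ep$. For $z\ge-a/2$ these are non-crossing probabilities for pairs in $\cG_{a/2}$. Theorem~\ref{th:lip} therefore gives
\begin{equation}\label{eq:F}
F(z')-F(z)\le C(z'-z+\ep)/a,\qquad z'\ge z\ge-a/2 .
\end{equation}
By [D1], a change of starting point can be paid for by widening the strip:
\begin{equation}\label{eq:widen}
u^z(t,x')\le u^{z+c_0|x-x'|}(t,x).
\end{equation}
This yields the following substitute for the Harnack inequality.

\begin{lem}\label{lem:har}
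There is a constant $B\ge1$ with the following property. Suppose that $0\le t-t_b\le\min\{R^2,2\}$, that $|x'-x|\le R$, and that $\rho_i(x)\le z+R$ whenever $t_b\le t_i<t$. Then $u^z(t,x')\le2V_b^{z+BR}(x)$.
\end{lem}

\begin{proof}
Start $X$ from $x$ at time $t_b$. By [D2], for a suitable $B_0$ it stays within $B_0R$ of $x$ until time $t$ with probability at least $1/2$. Take $B=c_0(B_0+1)$. On that event $\chi_i^{z+BR}(X_{t_i})=1$ for $t_b\le t_i<t$, and $u^{z+BR}(t,X_t)\ge u^z(t,x')$ by \eqref{eq:widen}. Now use the Markov property at $t$.
\end{proof}

\emph{The weighted time near the boundary.} Put $B':=3B+8$. For real $R\in[\ep,1]$ define
\[
A_R^y(b,x):=V_b^{y+R}(x)\,\ind\{\rho(s,x)>y-R\text{ for some }s\in[t_b,t_b+R^2)\},
\]
and let $A_R^y:=1$ for $R>1$. This weight increases with $R$. Set
\begin{gather*}
G(R):=\sup_{y\ge0}\ \ep^2\sum_{b<N}\E\bigl[I_b^yA_R^y(b,\Yh_b)\bigr],\qquad
\Gamma:=\sup_{R\ge\ep}\frac{aG(R)}{R^3},\\
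\Delta:=\sup_{y\ge0}\ \sup_\tau\ \bigl|\E\bigl[I_\tau^yV_\tau^y(\Yh_\tau)\bigr]-F(y)\bigr| ,
\end{gather*}
where $\tau$ runs over stopping times of $(\cF_{t_b})$ with values in $\{0,\dots,N\}$. Since $G\le2$, the number $\Gamma$ is finite. We shall bound each of $\Delta$ and $\Gamma$ in terms of the other.

Both bounds use the following estimate for large oscillations. Let $r\ge\ep$ and $kr\le1$ be scales, with $k\ge1$, and write $\omega=\omega(t_b,r^2)$. The largest scale not exceeding $1$ is greater than $1/2$, so
\[
A^y_{B'\omega}\ind_{\{\omega>kr\}}\le\sum_{kr\le R\le1}A^y_{2B'R}\ind_{\{\omega>R\}} .
\]
Condition on $\cF_{t_b}$, and use \eqref{eq:tail} and the definition of $\Gamma$. For $y\ge0$ we get
\begin{equation}\label{eq:osc}
\ep^2\sum_{b<N}\E\bigl[I_b^yA^y_{B'\omega}(b,\Yh_b);\ \omega>kr\bigr]\le\frac{C\Gamma}{a}\,r^2\Bigl(L+\frac rk\Bigr).
\end{equation}

\begin{lem}\label{lem:Delta}
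We have $a\Delta\le CK\ep+C\Gamma(K^3L+\ep/K)$.
\end{lem}

\begin{proof}
Fix $y\ge0$ and $\tau$, and let $z$ be either $y+K\ep$ or $y-2K\ep$. Let $J_b$ be the indicator that $\rho(t,Y_t)\le y$ on $[t_b,t_{b+1})$, so that $I^y_{b+1}=I_b^yJ_b$. Telescoping gives
\begin{equation}\label{eq:tele}
\begin{split}
\E\bigl[I^y_\tau V^z_\tau(\Yh_\tau)\bigr]-F(z)
={}&\E\sum_{b<\tau}I_b^y\bigl(J_b-\chi_b^z(\Yh_b)\bigr)V^z_{b+1}(\Yh_{b+1})\\
&+\E\sum_{b<\tau}I_b^y\,e_b,
\end{split}
\end{equation}
where
\[
e_b:=\chi_b^z(\Yh_b)\bigl(\E_{t_b}V^z_{b+1}(\Yh_{b+1})-T_{\ep^2}V^z_{b+1}(\Yh_b)\bigr).
\]

\emph{The first sum.} Write $x=\Yh_b$ and $\omega=\omega(t_b,\ep^2)$. If $z=y+K\ep$ and $J_b>\chi_b^z(x)$, then $z<\rho_b(x)\le y+\omega$. If $z=y-2K\ep$ and $J_b<\chi_b^z(x)$, then $y-\omega<\rho_b(x)<z+\ep$. In both cases
\[
\omega>K\ep,\qquad y-\omega<\rho_b(x)\le z+\omega .
\]
Lemma~\ref{lem:har} with $R=\omega$ then gives $V^z_{b+1}(\Yh_{b+1})\le2A^y_{B'\omega}(b,x)$. Apply \eqref{eq:osc} with $r=\ep$ and $k=K$. The first sum in \eqref{eq:tele} is at most $C\Gamma(L+\ep/K)/a$ for the first choice of $z$, and at least the negative of this for the second.

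\emph{The second sum.} Again write $x=\Yh_b$, and abbreviate $A_R=A^y_R(b,x)$ and $f=V^z_{b+1}$. We may assume that $\chi_b^z(x)>0$, so that $\rho_b(x)\le z+\ep$. Call a scale $R$ \emph{clear} if $\rho_i(x)\le z-3R$ whenever $t_b\le t_i\le t_b+2R^2$. Let $\delta$ be the largest clear scale in $[K\ep,1]$, or $\delta=K\ep$ if there is none.

Let $R\ge\delta$ be a scale. Either $2R>1$, or $2R$ is not clear. In the latter case $\rho(s,x)>z-6R\ge y-8R$ for some $s\in[t_b,t_b+9R^2)$. In either case
\begin{equation}\label{eq:VA}
V_b^{z+3BR}(x)\le A_{B'R}.
\end{equation}
By Lemma~\ref{lem:har}, it follows that $f\le2A_{B'R}$ within distance $3R$ of $x$.

Take $0\le\psi\le1$ with $\|\psi\|_\delta\le C$, equal to $1$ within distance $\delta$ of $x$ and to $0$ beyond distance $2\delta$. Then
\[
(1-\psi(x'))f(x')\le2\sum_{\delta\le R\le1}A_{B'R}\ind_{\{|x'-x|>R\}} .
\]
By \eqref{eq:tail} and [D2], the contribution of $(1-\psi)f$ to $|e_b|$ is at most
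\begin{equation}\label{eq:far}
C\ep^2\sum_{K\ep\le R\le1}R^{-3}\bigl(\ell(R)+\ep^2/R\bigr)A_{B'R}.
\end{equation}

For $\psi f$ there are two cases. Suppose first that $\delta$ is clear. In the rectangle $[t_{b+1},t_{b+1}+\delta^2)\times(x-3\delta,x+3\delta)$ all the factors $\chi_i^z$ equal $1$, so $u^z$ solves the backward equation there. It is bounded there by $2A_{B'\delta}$, by Lemma~\ref{lem:har} with $R=3\delta$ and \eqref{eq:VA}. Hence $\|\psi f\|_\delta\le CA_{B'\delta}$ by [D4]. By \eqref{eq:weak}, the contribution of $\psi f$ is also bounded by \eqref{eq:far}.

Suppose now that $\delta=K\ep$ is not clear. Unless $\psi f=0$, we have $\rho_{b+1}(x)\le z+\ep+2\delta\le z+3\delta$. Lemma~\ref{lem:har} and \eqref{eq:VA} then bound $u^z$ by $2A_{B'\delta}$ on $(t_{b+1},t_{b+2}]\times(x-3\delta,x+3\delta)$. On this set $u^z(t,\cdot)=T_{t_{b+2}-t}V^z_{b+2}$. Since $f=\chi^z_{b+1}T_{\ep^2}V^z_{b+2}$, [D4] with radius $\ep$ gives $\|\psi f\|_\ep\le CA_{B'K\ep}$. By \eqref{eq:weak}, the contribution of $\psi f$ is at most $C\ep^{-1}\ell(\ep)A_{B'K\ep}$.

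Summing over $b$, we obtain
\begin{align*}
\sum_{b<N}\E I_b^y|e_b|&\le C\sum_{K\ep\le R\le1}\frac{\ell(R)+\ep^2/R}{R^3}\,G(B'R)+\frac{C\ell(\ep)}{\ep^3}\,G(B'K\ep)\\
&\le\frac{C\Gamma}{a}\Bigl(K^3L+\frac{\ep}{K}\Bigr).
\end{align*}
Finally, $V^{y-2K\ep}\le V^y\le V^{y+K\ep}$, and $|F(z)-F(y)|\le CK\ep/a$ by \eqref{eq:eps} and \eqref{eq:F}. The two choices of $z$ in \eqref{eq:tele} thus give the required upper and lower bounds.
\end{proof}

The idea of the reverse estimate is that a path near the boundary has a fair chance of crossing it while staying in a slightly wider strip. A first crossing happens only once, so the probabilities of these events can be added.

\begin{lem}\label{lem:Gamma}
Let $K_1\ge2$ be a power of two, let $K_2$ be as in Lemma~\ref{lem:local}, and suppose that $\ep\ge K_2L$. Then
\[
\Gamma\le C(K_1)\Bigl(1+\frac{a\Delta}{\ep}\Bigr)+C\Gamma\Bigl(\frac L\ep+\frac1{K_1}\Bigr).
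\]
\end{lem}

\begin{proof}
As $G$ is increasing, it suffices to bound $aG(r)/r^3$ for scales $r\ge\ep$. As $G\le2$, we may assume that $r\le1/K_2$. Fix $y\ge0$ and put $m=r^2/\ep^2$.

The terms with $b<m$ contribute at most $Cr^3/a$ to $G(r)$. If $r>a/4$, this is clear, since they contribute at most $r^2$. If $r\le a/4$, then $A^y_r(b,\Yh_b)>0$ implies $|\Yh_b-x_0|>a/2$, by the definition of $\cG_a$. This has probability at most $Cr/a$, by \eqref{eq:tail} with a scale $R\in(a/4,a/2]$.

For the other terms we look back over a time $r^2$. Write $x=\Yh_b$, $\omega=\omega(t_b,r^2)$ and $R=\max\{\omega,r\}$, and suppose that $I^y_{b+m}A^y_r(b+m,\Yh_{b+m})>0$. Then $\rho_i(x)\le y+\omega$ for $b\le i<b+m$. By Lemma~\ref{lem:har},
\[
V^{y+r}_{b+m}(\Yh_{b+m})\le2V_b^{y+B'R}(x).
\]
Also, $\rho(s,x)>y-2R$ for some $s\in[t_b+r^2,t_b+2r^2)$. Let $E_b$ be the event that $\rho(s,\Yh_b)>y-2K_1r$ for some $s$ in that interval. We have shown that
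\begin{equation}\label{eq:back}
\begin{split}
I^y_{b+m}A^y_r(b+m,\Yh_{b+m})\le{}&2I_b^yA^y_{B'\omega}(b,\Yh_b)\ind_{\{\omega>K_1r\}}\\
&+2I_b^y\ind_{E_b}V_b^{y+B'K_1r}(\Yh_b).
\end{split}
\end{equation}
By \eqref{eq:osc}, the first term contributes at most $C\Gamma r^2(L+r/K_1)/a$ to $G(r)$.

For the second term, define
\[
U_b^z(x):=V^z_{b+2m}(x)\,\ind\{\rho_i(x)\le z\text{ for }b\le i<b+2m\}.
\]
Split the expectation defining $V_b^z(x)$ according to the interval $[(j-1)r,jr)$ containing the maximal displacement of $X$ during $[t_b,t_{b+2m}]$. By [D2] and \eqref{eq:widen},
\begin{equation}\label{eq:VU}
V_b^z(x)\le C\sum_{j\ge1}j^{-4}\,U_b^{z+2c_0jr}(x).
\end{equation}

Let $z\ge y$ and $z'=z+c_0K_2r$. On $E_b$, by \eqref{eq:exit}, the following event has conditional probability at least $c_1$ given $\cF_{t_b}$: we have $\rho(s,Y_s)>y$ for some $s\in[t_b,t_{b+2m})$, and $\omega(t_b,2r^2)\le K_2r$. If it occurs and $I_b^yU_b^z(\Yh_b)>0$, then $I^y_{b+2m}=0$ and $I^{z'}_{b+2m}=1$. In addition $V^{z'}_{b+2m}(\Yh_{b+2m})\ge U_b^z(\Yh_b)$, by \eqref{eq:widen}. Hence
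\[
c_1\E\bigl[I_b^y\ind_{E_b}U_b^z(\Yh_b)\bigr]\le\E\bigl[(I_b^y-I^y_{b+2m})\,I^{z'}_{b+2m}V^{z'}_{b+2m}(\Yh_{b+2m})\bigr].
\]
Sum this over $b$ in one residue class modulo $2m$. Let $\tau$ be the minimum of $N$ and the first index in the class at which $I^y$ vanishes. Since $I_b$ and $V_b$ do not change after $b=N$, the sum of the right-hand sides is at most
\begin{align*}
\E\bigl[(1-I^y_\tau)I_\tau^{z'}V_\tau^{z'}(\Yh_\tau)\bigr]
&\le\E\bigl[I_\tau^{z'}V_\tau^{z'}(\Yh_\tau)\bigr]-\E\bigl[I_\tau^yV_\tau^y(\Yh_\tau)\bigr]\\
&\le F(z')-F(y)+2\Delta .
\end{align*}
There are $2m$ classes, so \eqref{eq:F} gives
\[
\ep^2\sum_{b<N}\E\bigl[I_b^y\ind_{E_b}U_b^z(\Yh_b)\bigr]\le C(K_1)\,r^2\Bigl(\frac{z-y+r}{a}+\Delta\Bigr).
\]
Use this with $z=y+B'K_1r+2c_0jr$ and sum over $j$ as in \eqref{eq:VU}. The second term in \eqref{eq:back} contributes at most $C(K_1)r^2(r/a+\Delta)$ to $G(r)$. Adding the three contributions and using $r\ge\ep$ proves the lemma.
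\end{proof}

Lemmas~\ref{lem:Delta} and~\ref{lem:Gamma} combine to give
\[
\Gamma\le C(K_1)K+\Gamma\Bigl(\frac{C}{K_1}+\frac{C(K_1)}{K}+C(K_1)K^3\,\frac L\ep\Bigr).
\]
Choose $K_1$, then $K$, and then $K_3\ge K_2$ so large that the bracket is at most $1/2$ whenever $\ep\ge K_3L$. These constants depend only on $\nu$ and $\sigma$. Let $\ep$ be the scale in $[K_3L,2K_3L)$.

If \eqref{eq:eps} fails, then $L/a\ge c$ and the theorem is trivial. Otherwise $\Gamma\le C$, because $\Gamma$ is finite, and then $\Delta\le CL/a$ by Lemma~\ref{lem:Delta}. Taking $y=0$ and $\tau=N$ gives
\[
|P_n(g_-,g_+)-F(0)|\le CL/a .
\]
The same argument applies to $X$ in place of $Y$, with the same $\ep$ and hence the same $F$. It gives $|P(g_-,g_+)-F(0)|\le CL/a$, and the theorem follows.
\end{proof}

\begin{cor}\label{cor:euler}
Consider the Euler scheme
\[
Y_{(k+1)h}=Y_{kh}+\nu(Y_{kh})h+\sigma(Y_{kh})\sqrt h\,\xi_{k+1}.
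\]
With $L_n$ as in \eqref{eq:Ln}, we have $|P_n(g_-,g_+)-P(g_-,g_+)|\le CL_n/a$ on $\cG_a$. The constant does not depend on the distribution of $\xi$.
\end{cor}

\begin{proof}
Let $R=r\sqrt h\le1$ be a scale and let $\|f\|_R=1$. Put $x'=x+\nu(x)h$ and $v=\sigma(x)\sqrt h\,\xi$. Treating $|\xi|\le r$ and $|\xi|>r$ separately, we find that $f(x'+v)$ differs from
\[
f(x')+f'(x')v+\tfrac12f''(x')v^2+\tfrac16f'''(x')v^3\ind_{\{|\xi|\le r\}}
\]
by at most $C\min\{\xi^2/r^2,\xi^4/r^4\}$. Therefore
\[
\E f(x'+v)=f(x)+h\cA f(x)+O\bigl(r^{-3}\lambda(r)+r^{-4}\bigr).
\]
By [D3] and \eqref{eq:lam}, condition \eqref{eq:cons} holds with $\ell(R)=C\sqrt h\,\lambda(r)$.

Summed over $r=2^j\le\sqrt n$, the terms $\E\min\{r\xi^2,\xi^4/r\}$ give at most $C\beta_n$. The total variation of $\kappa$ on $[0,\sqrt n]$ is at most $\beta_n$, so the terms $|\kappa(2^j)|$ give at most $C\beta_n+C\int_1^{\sqrt n}|\kappa(r)|\,dr/r$. Hence $L\le CL_n$.
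\end{proof}

\section{The Exact Rate for Random Walks}\label{sec:lower}

In this section $X=W$, $x_0=0$ and $Y_t=S_{\lfloor nt\rfloor}/\sqrt n$, where $S_k=\xi_1+\dots+\xi_k$. Define
\[
D_n:=\sup_{(g_-,g_+)\in\cG_{1/2}}\bigl|P_n(g_-,g_+)-P(g_-,g_+)\bigr| .
\]

\begin{thm}\label{th:exact}
There are absolute constants $c,C>0$ such that, for every $n\ge2$ and every distribution of $\xi$ with mean zero and variance one,
\[
c\min\{1,L_n\}\le D_n\le C\min\{1,L_n\}.
\]
\end{thm}

\begin{rem}
The lower bound uses only upper boundaries that are infinite on $[0,1/2)$. They depend on $n$ and on the distribution of $\xi$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
The upper bound is Corollary~\ref{cor:euler}. For the lower bound, let $t=1-1/n$. The requirements of being non-positive at time $t$ and throughout $[t,1)$ are the same for $Y$. For $W$, their probabilities differ by at least $\Pr(-\sqrt h\le W_t\le0)\Pr(W_h>\sqrt h)$. Hence
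\begin{equation}\label{eq:triv}
D_n\ge c/\sqrt n .
\end{equation}

Let $q$ be a large integer. It will be an absolute constant, and until it is fixed, $c$ and $C$ do not depend on it.

Suppose first that $\beta_n>\sqrt n/q^4$. Then $D_n\ge c(q)>0$. Indeed, otherwise $D_n\to0$ along some sequence of such distributions and values of $n$. Along it $n\to\infty$ by \eqref{eq:triv}, and $S_n/\sqrt n$ converges in law to the standard normal distribution. By the Lindeberg--Feller theorem, Lindeberg's condition holds. This gives $\beta_n/\sqrt n\to0$, a contradiction.

From now on $\beta_n\le\sqrt n/q^4$. Let $r_1<\dots<r_m$ be the powers of $q$ in $[q\beta_n,\sqrt n/q]$. Put
\[
r_0:=r_1/q,\qquad \lambda_l:=\lambda(r_l),\qquad \Sigma:=\lambda_1+\dots+\lambda_m .
\]
By \eqref{eq:lam}, $r_0\ge1$ and $\lambda_l/r_l\le2/q$. Our main task is to show that $\Sigma\le C\sqrt nD_n$.

\emph{Test functions.} For $r\ge1$, let $\cC_r$ be the class of $C^4$ functions $\varphi$ on a Euclidean space such that
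\[
|\nabla^j\varphi(w)|\le(r+|w|)\,r^{1-j},\qquad1\le j\le4 .
\]
If $\varphi\in\cC_r$ and $1\le r'\le r$, then
\begin{equation}\label{eq:lin}
\varphi(w)-\nabla\varphi(0)\cdot w\in3\,\cC_{r'} .
\end{equation}
Indeed, the gradient of this function is at most $3|w|$ in norm, and for $j\ge2$ the bounds defining $\cC_r$ do not increase with $r$.

Let $Z$ be a standard normal variable and $\tilde S_k$ a random walk with standard normal steps. For $f\in\cC_r$ on the line and $r\le\sqrt n$, the Taylor expansion used for Corollary~\ref{cor:euler} gives
\begin{equation}\label{eq:one}
|\E f(x+\xi)-\E f(x+Z)|\le C(1+|x|/r)\,\lambda(r)/r .
\end{equation}
Let $T$ be a sum of $k\le r^2$ independent variables, each distributed as $\xi$ or as $Z$. Replacing them one at a time yields
\begin{equation}\label{eq:many}
|\E f(T)-\E f(\tilde S_k)|\le Cr\lambda(r).
\end{equation}

\emph{The boundary.} A \emph{pattern} is a finite set of integer times $k$, with a height $b_k$ attached to each. We construct random patterns, independent of the walks. The pattern of level $0$ has height $0$ at time $0$. The pattern of level $l$ consists of two independent copies of that of level $l-1$. The second starts $r_l^2$ steps after the first ends, and is raised by an independent normal variable $H_l$ with mean $\theta_lr_l$ and variance $r_l^2+1$. The numbers $\theta_l\in[-1,1]$ are chosen in Lemma~\ref{lem:gain}. The pattern of level $l$ occupies at most $2r_l^2$ steps.

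Let $M_l:=\max_k(S_k-b_k)$, the maximum being over the pattern of level $l$. Let $N_l$ be the value of $S$ at the last time of the pattern. In distribution,
\begin{equation}\label{eq:rec}
\begin{split}
M_l&=M'+(N'+M''-M'+\gamma-H_l)^+,\\
N_l&=N'+\gamma+N'' .
\end{split}
\end{equation}
Here $(M',N')$ and $(M'',N'')$ are copies of $(M_{l-1},N_{l-1})$, the variable $\gamma$ is a copy of $S_{r_l^2}$, and these three and $H_l$ are independent. A tilde denotes the same objects for $\tilde S$.

For large $q$, induction in \eqref{eq:rec} shows that $M_l,N_l,\tilde M_l,\tilde N_l$ have first absolute moments at most $Cr_l$. Their second moments are finite. Put
\[
e_l:=\E\tilde M_l-\E M_l,\qquad
\zeta_l:=\sup_{\varphi\in\cC_{r_l}}\bigl|\E\varphi(M_l+e_l,N_l)-\E\varphi(\tilde M_l,\tilde N_l)\bigr| .
\]
Then $e_0=\zeta_0=0$ and $|e_l|\le Cr_l$. The two vectors in the definition of $\zeta_l$ have equal means. By \eqref{eq:lin},
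\begin{equation}\label{eq:zeta}
\bigl|\E\varphi(M_l+e_l,N_l)-\E\varphi(\tilde M_l,\tilde N_l)\bigr|\le3\zeta_l\qquad\text{for }\varphi\in\cC_r,\ r\ge r_l .
\end{equation}
The next lemma shows that the shifts $e_l$ accumulate from level to level, while the remaining discrepancy does not.

\begin{lem}\label{lem:gain}
There is an absolute constant $c_2>0$ and a choice of the $\theta_l$ such that, for $1\le l\le m$,
\begin{align}
\zeta_l&\le C(\zeta_{l-1}+r_l\lambda_l),\label{eq:contract}\\
e_l-e_{l-1}&\ge c_2\lambda_l-C\Bigl(\frac{\lambda_l}{q}+\frac{1+\zeta_{l-1}}{r_l}\Bigr).\label{eq:gain}
\end{align}
\end{lem}

\begin{proof}
We drop the index $l$ from $r$, $\lambda$, $\theta$ and $H$. Let $\varphi\in\cC_r$ and let $p_H$ be the density of $H$. The function
\[
\Psi(x_1,x_2,x_3):=\E\varphi\bigl(x_1+(x_3-H)^+,x_2\bigr)=\int\varphi(x_1+v^+,x_2)\,p_H(x_3-v)\,dv
\]
belongs to $C\cC_r$. To check this, let the derivatives in $x_1,x_2$ fall on $\varphi$ and those in $x_3$ on $p_H$, and use $\int(1+|v|/r)|p_H^{(j)}(v)|\,dv\le Cr^{-j}$. For derivatives in $x_3$ alone, start from
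\[
\partial_3\Psi=\int_0^\infty\partial_1\varphi(x_1+v,x_2)\,p_H(x_3-v)\,dv .
\]
Consequently, when $\varphi$ is evaluated at the right-hand side of \eqref{eq:rec} and averaged over $H$, the result is in $C\cC_r$ as a function of $(M',N',M'',N'',\gamma)$. This remains true after averaging over any of these arguments, provided their first absolute moments are at most $Cr$.

Adding $e_{l-1}$ to both $M'$ and $M''$ adds $e_{l-1}$ to $M_l$. After doing so, replace the two pairs in turn by their tilde versions. By \eqref{eq:zeta}, this costs at most $C\zeta_{l-1}$. Then replace $\gamma$ by $\tilde\gamma$, which by \eqref{eq:many} costs at most $Cr\lambda$. Thus
\[
\bigl|\E\varphi(M_l+e_{l-1},N_l)-\E\varphi(\tilde M_l,\tilde N_l)\bigr|\le C(\zeta_{l-1}+r\lambda).
\]
The choice $\varphi(x_1,x_2)=rx_1$ shows that $r|e_l-e_{l-1}|$ satisfies the same bound. Changing $e_{l-1}$ to $e_l$ on the left costs at most $Cr|e_l-e_{l-1}|$. This proves \eqref{eq:contract}.

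To prove \eqref{eq:gain}, we compute the effect of the last replacement for $\varphi=rx_1$. Put $f(x):=\E(x-H)^+$ and $\eta:=\tilde N'+\tilde M''-\tilde M'$, so that $\E|\eta|\le Cr/q$. Then
\begin{equation}\label{eq:diff}
e_l-e_{l-1}=\E f(\tilde\gamma+\eta)-\E f(\gamma+\eta)+O(\zeta_{l-1}/r).
\end{equation}
Let $d(x):=\E f(x+Z)-\E f(x+\xi)$. We have $|f^{(j)}|\le C_jr^{1-j}$ for $j\ge1$. Applying \eqref{eq:one} to translates of $r^{j+1}f^{(j)}$ gives $|d^{(j)}|\le C\lambda r^{-2-j}$ for $0\le j\le4$.

The difference of expectations in \eqref{eq:diff} is a sum of $r^2$ terms $\E d(T+\eta)$, where each $T$ is a mixed sum of $r^2-1$ steps. Removing $\eta$ changes a term by at most $C\lambda r^{-2}/q$. By \eqref{eq:many}, replacing $T$ by $\tilde S_{r^2-1}$ then changes it by at most $C\lambda^2r^{-3}\le C\lambda r^{-2}/q$. Therefore
\begin{equation}\label{eq:main}
e_l-e_{l-1}=r^2\,\E d(\tilde S_{r^2-1})+O(\lambda/q+\zeta_{l-1}/r).
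\end{equation}

Let $p$ be the normal density with mean $0$ and variance $2$. The second derivative of $x\mapsto\E f(x+\tilde S_{r^2-1})$ is $r^{-1}p(x/r-\theta)$. Since $\xi$ and $Z$ have the same first two moments,
\[
r^2\,\E d(\tilde S_{r^2-1})=r^3\,\E\bigl[Q_\theta(Z/r)-Q_\theta(\xi/r)\bigr],
\]
where
\[
Q_\theta(v):=\int_0^v(v-t)\bigl(p(t-\theta)-p(-\theta)\bigr)\,dt .
\]
The density $p$ has a strict, non-degenerate maximum at $0$, so $Q_0(v)\le-c\min\{v^2,v^4\}$. The derivative in $\theta$ of
\[
Q_\theta(v)-\tfrac16p'(-\theta)\,v^3\ind_{\{|v|\le1\}}
\]
is at most $C\min\{v^2,v^4\}$ in absolute value. It follows that $r^3|\E Q_\theta(Z/r)|\le C/r$, and that
\[
-r^3\,\E Q_\theta(\xi/r)\ge(c-C|\theta|)\,\E\min\{r\xi^2,\xi^4/r\}-\tfrac1{12}\theta p(\theta)\kappa(r).
\]
Take $|\theta|$ to be a small absolute constant, with $\theta\kappa(r)\le0$. The right-hand side is then at least $c_2\lambda$, and \eqref{eq:gain} follows from \eqref{eq:main}.
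\end{proof}

Divide \eqref{eq:contract} by $r_l=qr_{l-1}$ and sum over $l$. For large $q$ this gives $\sum_l\zeta_l/r_l\le C\Sigma$. Summing \eqref{eq:gain}, we obtain
\begin{equation}\label{eq:em}
e_m\ge(c_2-C/q)\Sigma-C,\qquad \zeta_m\le Cr_m\Sigma\le C\sqrt n\,\Sigma/q .
\end{equation}

\emph{From means to probabilities.} Let $k_0=\lceil n/2\rceil$ and $y\in\R$. At the times $(k_0+k)/n$, with $k$ in the pattern of level $m$, put $g_+=(y+b_k)/\sqrt n$. Let $g_+=\infty$ elsewhere and $g_-\equiv-\infty$. Averaging over the pattern shows that the laws of $S_{k_0}+M_m$ and $\tilde S_{k_0}+\tilde M_m$, with independent summands, are within $D_n$ in Kolmogorov distance. So are the laws of $S_{k_0}$ and $\tilde S_{k_0}$. Taking $y=-e_m$, we get
\[
2D_n\ge\E\Phi\Bigl(-\frac{M_m+e_m}{\sqrt{k_0}}\Bigr)-\E\Phi\Bigl(-\frac{\tilde M_m+e_m}{\sqrt{k_0}}\Bigr).
\]
The function $k_0\Phi(-x_1/\sqrt{k_0})$ is in $C\cC_{\sqrt{k_0}}$. By \eqref{eq:zeta}, the first expectation is at least $\E\Phi(-\tilde M_m/\sqrt{k_0})-C\zeta_m/n$. Both $\E|\tilde M_m|$ and $|e_m|$ are at most $C\sqrt n$. Hence, if $e_m\ge0$,
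\[
2D_n\ge ce_m/\sqrt n-C\zeta_m/n .
\]
Whatever the sign of $e_m$, we conclude that $e_m\le C\sqrt nD_n+C\Sigma/q$. Now fix $q$ large enough. By \eqref{eq:em} and \eqref{eq:triv}, $\Sigma\le C\sqrt nD_n$.

It remains to check that $\sqrt nL_n\le C\Sigma$. We have $r_1\le q^2\beta_n$ and $r_m\ge\sqrt n/q^2$. If $|\xi|\ge\beta_n/2$, some $r_l$ is therefore within a factor $2q^2$ of $\min\{|\xi|,\sqrt n\}$. For that $l$,
\[
\min\{r_l\xi^2,\xi^4/r_l\}\ge c\,\xi^2\min\{|\xi|,\sqrt n\}.
\]
The values $|\xi|<\beta_n/2$ contribute at most $\beta_n/2$ to $\beta_n$. Hence $\beta_n\le C\Sigma$.

Finally, consider $\int_1^{\sqrt n}|\kappa(r)|\,dr/r$. Since $|\kappa(r)|\le\min\{r,\beta_n\}$, the ranges $r\le r_1$ and $r\ge r_m$ contribute at most $C\beta_n$. On $[r_l,r_{l+1}]$ we have
\[
|\kappa(r)|\le\lambda_l+\E|\xi|^3\ind_{\{r_l<|\xi|\le r_{l+1}\}},
\]
so the remaining range contributes at most $C(\Sigma+\beta_n)$. This completes the proof.
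\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Random Walks}

For a fixed distribution of $\xi$, the following statements can be read off from Theorem~\ref{th:exact} and \eqref{eq:Ln}.
\begin{enumerate}
\item[(i)] $D_n=O(n^{-1/2})$ if and only if $\E|\xi|^3<\infty$ and $\int_1^\infty|\kappa(r)|\,dr/r<\infty$. This holds for symmetric $\xi$ with a third moment. It also holds when $\E\xi^3=0$ and $\E|\xi|^3\log(2+|\xi|)<\infty$.
\item[(ii)] If $\E|\xi|^3<\infty$ and $\E\xi^3\ne0$, then $D_n$ has exact order $n^{-1/2}\log n$.
\item[(iii)] If $\E|\xi|^{2+\alpha}<\infty$ with $0<\alpha<1$, then $D_n=O(n^{-\alpha/2})$, as in the ordinary central limit theorem.
\end{enumerate}
For standardised Bernoulli trials, for instance, the order is $n^{-1/2}$ for a fair coin and $n^{-1/2}\log n$ for every biased one.

\subsection{Trees and Other First Order Schemes}

Suppose that, given the past and $Y_{kh}=x$, the first four moments of the next increment are
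\[
\nu(x)h+O(h^2),\qquad\sigma^2(x)h+O(h^2),\qquad O(h^2),\qquad O(h^2),
\]
with uniform constants. Taylor's formula and [D3] give \eqref{eq:cons} with $\ell(R)=O(h/R)$. By Theorem~\ref{th:upper}, the error is $O(1/(a\sqrt n))$ uniformly on $\cG_a$.

One example is the Euler scheme with steps $\pm1$. Another, for small $h$, is the trinomial chain with lattice span $\delta=\sqrt h\,\sup\sigma$, which moves by $\pm\delta$ with probabilities $h(\sigma^2(x)\pm\delta\nu(x))/(2\delta^2)$. For this chain $P_n$ can be computed in $O(n^2)$ arithmetic operations from the infima of $g_+$ and the suprema of $g_-$ over the time steps.

If both boundaries lie in a compact interval, only the coefficients on that interval matter. The bound then applies to Ornstein--Uhlenbeck processes, and to Bessel processes when the interval lies in $(0,\infty)$.

\subsection{Piecewise Constant Boundaries}

On each interval $[kh,(k+1)h)$, replace $g_+$ by its infimum and $g_-$ by its supremum, and call the results $f_\pm$. Then $P_n(f_-,f_+)=P_n(g_-,g_+)$ for every scheme. If $(g_-,g_+)\in\cG_a$ and $h\le a^2/2$, then $(f_-,f_+)\in\cG_{a/2}$. Applying the previous example to both pairs gives
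\[
|P(g_-,g_+)-P(f_-,f_+)|\le\frac{C}{a\sqrt n}.
\]
The uniform distance between $f_\pm$ and $g_\pm$ need not be small, or even finite, so this estimate does not follow from perturbation bounds such as Theorem~\ref{th:lip}.

\subsection{Martingales}

Let $X=W$, and let $\sqrt n\,Y_{kh}$ be a martingale whose increments have conditional variance one and conditional third absolute moment at most $\beta$. Then \eqref{eq:cons} holds with $\ell(R)=C\beta\sqrt h$, and the error is at most $C\beta\log(n+1)/(a\sqrt n)$ on $\cG_a$. By Theorem~\ref{th:exact}, the logarithm cannot be removed even when the increments are bounded, independent and identically distributed.

\begin{thebibliography}{99}

\bibitem{Bol} E. Bolthausen, Exact convergence rates in some martingale central limit theorems, \emph{Ann. Probab.} \textbf{10} (1982), 672--688.

\bibitem{Bor} A.A. Borovkov, On the rate of convergence for the invariance principle, \emph{Theory Probab. Appl.} \textbf{18} (1973), 207--225.

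\bibitem{BN} K. Borovkov and A. Novikov, Explicit bounds for approximation rates of boundary crossing probabilities for the Wiener process, \emph{J. Appl. Probab.} \textbf{42} (2005), 82--92.

\bibitem{CCKK} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike, Improved central limit theorem and bootstrap approximations in high dimensions, \emph{Ann. Statist.} \textbf{50} (2022), 2562--2586.

\bibitem{DB} A.N. Downes and K. Borovkov, First passage densities and boundary crossing probabilities for diffusion processes, \emph{Methodol. Comput. Appl. Probab.} \textbf{10} (2008), 621--644; arXiv:0708.3562.

\bibitem{FW} J.C. Fu and T.-L. Wu, Linear and nonlinear boundary crossing probabilities for Brownian motion and related processes, \emph{J. Appl. Probab.} \textbf{47} (2010), 1058--1071.

\bibitem{Gob} E. Gobet, Weak approximation of killed diffusion using Euler schemes, \emph{Stochastic Process. Appl.} \textbf{87} (2000), 167--197.

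\bibitem{Hall} P. Hall, \emph{Rates of Convergence in the Central Limit Theorem}, Pitman, 1982.

\bibitem{Kee} R. Keener, Improving Brownian approximations for boundary crossing problems, \emph{Bernoulli} \textbf{19} (2013); arXiv:1301.7625.

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, II, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{32} (1975), 111--131; \textbf{34} (1976), 33--58.

\bibitem{Kry} N.V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces}, American Mathematical Society, 1996.

\bibitem{LB} V. Liang and K. Borovkov, On Markov chain approximations for computing boundary crossing probabilities of diffusion processes, arXiv:2112.05268.

\bibitem{Nag} S.V. Nagaev, On the speed of convergence in a boundary problem. I, II, \emph{Theory Probab. Appl.} \textbf{15} (1970), 163--186, 403--429.

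\bibitem{NR} R. Neininger and L. R\"uschendorf, A general limit theorem for recursive algorithms and combinatorial structures, \emph{Ann. Appl. Probab.} \textbf{14} (2004), 378--418.

\bibitem{Sak} A.I. Sakhanenko, On the speed of convergence in a boundary problem, \emph{Theory Probab. Appl.} \textbf{19} (1974), 399--403.

\bibitem{Tsi} B.S. Tsirelson, The density of the distribution of the maximum of a Gaussian process, \emph{Theory Probab. Appl.} \textbf{20} (1975), 847--856.

\end{thebibliography}

\end{document}
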